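\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}
\newcommand{\mcg}{\operatorname{MCG}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\cc}{\mathcal{CC}}
\newcommand{\pl}{\mathcal{PML}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Free products and Hempel distance]{Free products from Heegaard splittings and bridge decompositions: a universal distance bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Heegaard splitting $M=H_1\cup_S H_2$, let $G_j$ be the group of orientation-preserving mapping classes of $H_j$ that are homotopic to the identity. By a theorem of Bowditch, Ohshika and Sakuma, $G_1$ and $G_2$ generate their free product once the Hempel distance exceeds an unspecified constant depending on the genus. We prove that distance at least $5$ suffices in every genus, and that distance $2$ does not suffice in any genus greater than $2$. For bridge decompositions, distance at least $6$ suffices with four or more bridges, and at least $8$ with three.
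\end{abstract}
\maketitle

Let $M=H_1\cup_S H_2$ be a Heegaard splitting of genus at least $2$ of a closed orientable $3$-manifold. A \emph{curve} means an essential simple closed curve on $S$, or its isotopy class. We write $i(\cdot,\cdot)$ for geometric intersection number and $d$ for distance in the curve complex $\cc(S)$. Let $\Delta_j$ be the set of \emph{meridians} of $H_j$, that is, of curves bounding discs in $H_j$. The \emph{Hempel distance} of the splitting is $d(\Delta_1,\Delta_2)$.

Let $G_j<\mcg(S)$ consist of the restrictions of those orientation-preserving homeomorphisms of $H_j$ which are homotopic to the identity. It contains the Dehn twist $T_m$ about every $m\in\Delta_j$. The group $\langle G_1,G_2\rangle$ appears in Minsky's question on curves that are null-homotopic in $M$ \cite[Question 5.4]{Go}. We study the orientation-preserving case of a question of Koda and Sakuma \cite[Question 0.3(2)]{KS}.

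\begin{question}
For which splittings is $\langle G_1,G_2\rangle$ the free product $G_1*G_2$?
\end{question}

The distance must be at least $2$, since twists about disjoint curves commute. The best sufficient condition that we know of in the literature is the following.

\begin{theorem}[Bowditch--Ohshika--Sakuma \cite{OS}]\label{BOS}
For each topological type of $S$ there is a number $K_0$ such that $\langle G_1,G_2\rangle=G_1*G_2$ for all Heegaard splittings and bridge decompositions along $S$ of distance greater than $K_0$.
\end{theorem}

Orientation-reversing classes are admitted in the definitions of \cite{OS}. The proof, however, uses that $G_j$ is torsion-free, and we follow \cite{BF,KS} in stating the theorem for orientation-preserving classes. That proof, like the later one of Bestvina and Fujiwara \cite{BF}, rests on the hyperbolicity of $\cc(S)$, the quasi-convexity of $\Delta_j$ and the acylindricity of the action. It gives no value for $K_0$.

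We show that $K_0$ is small and can be taken independent of $S$.
\begin{enumerate}
\item Every Heegaard splitting of distance at least $5$ satisfies $\langle G_1,G_2\rangle=G_1*G_2$ (Theorem \ref{main}).
\item So does every $p$-bridge decomposition of distance at least $6$ if $p\ge4$, and of distance at least $8$ if $p=3$ (Theorem \ref{bridge}).
\item In every genus at least $3$, the conclusion fails for some Heegaard splitting of distance $2$ (Theorem \ref{example}).
\end{enumerate}
Thus in each genus at least $3$, the least integer $K_0$ for which Theorem \ref{BOS} holds is $2$, $3$ or $4$. We have not been able to decide the cases of distance $3$ and $4$. For comparison, Johnson's theorem \cite{Jo} gives the much weaker conclusion that $G_1\cap G_2$ is finite when the distance is at least $4$. For the full handlebody groups, no lower bound on the distance forces an amalgamated product \cite{BF}.

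The proof uses no coarse geometry. It is a ping-pong argument based on one pair of meridians $a\in\Delta_1$, $b\in\Delta_2$ of least intersection number. Several ingredients are borrowed. Waves are a classical tool for handlebodies (see, for instance, \cite{Ma}). The curves $f_\alpha$ below are bicorns in the sense of \cite{PS}. Comparing disjoint subarcs of one curve is the idea of Leininger's proof of the Behrstock inequality (see \cite{Mn}), and Lemma \ref{loop} is an exchange argument of the kind used in \cite{MY}. The splittings in (3), and their automorphisms, come from \cite{JR,Jo2}.

\section{Structure of the group generated by $G_1$ and $G_2$}

This section and the next are devoted to the following theorem.

\begin{theorem}\label{main}
Let $M=H_1\cup_SH_2$ be a Heegaard splitting of genus at least $2$ with $d(\Delta_1,\Delta_2)\ge5$. Then the natural homomorphism $G_1*G_2\to\aut(\cc(S))$ is injective. In particular, $\langle G_1,G_2\rangle=G_1*G_2$.
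\end{theorem}

Choose $a\in\Delta_1$ and $b\in\Delta_2$ so that
\[ n=i(a,b) \]
is as small as possible, and put them in minimal position. A \emph{position} of a curve $y$ is a representative which misses $a\cap b$ and is in minimal position with both $a$ and $b$.

\begin{Def}
A \emph{vertical arc} of $y$ is a subarc of some position of $y$ which is disjoint from $b$ and has its endpoints on $a$. It is \emph{long} if it contains at least $n/3$ points of $a$, counting the endpoints. \emph{Horizontal} arcs and long horizontal arcs are defined by exchanging $a$ and $b$.
\end{Def}

The following proposition is proved in Section \ref{sec:rot}.

\begin{proposition}\label{rot}
If $y$ has a long vertical arc and $1\ne g\in G_1$, then $gy$ has a long horizontal arc. Symmetrically, if $y$ has a long horizontal arc and $1\neq h\in G_2$, then $hy$ has a long vertical arc.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{rot}]
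As $G_1$ is infinite, every non-trivial element of $G_1*G_2$ is conjugate to a reduced word $w$ which begins and ends in $G_1$. The curve $b$ has a long vertical arc, so $wb$ has a long horizontal arc. But $b$ has none, because its positions are disjoint from $b$. Hence $wb\ne b$.
\end{proof}

In the rest of this section we draw from the distance hypothesis what is needed for Proposition \ref{rot}.

\begin{lemma}\label{small}
Let $c$ be a curve and $m\in\Delta_j$. If $i(c,m)\le1$, then $d(c,\Delta_j)\le1$. If $i(c,m)\le3$, then $d(c,\Delta_j)\le2$.
\end{lemma}

\begin{proof}
If $i(c,m)=1$, the boundary of a regular neighbourhood of $c\cup m$ is a meridian disjoint from $c$. Two curves which fill a closed surface of genus at least $2$ meet at least four times \cite{AH}.
\end{proof}

Let $P$ be the boundary of the universal cover of $H_1$. It is a planar covering surface of $S$. Every lift of $a$ is a circle which separates $P$ and meets the lifts of $b$ in $n$ points. These circles cut $P$ into \emph{pieces}, arranged in the pattern of a tree. A \emph{wave at $u$} is a path in a piece which has both endpoints on the same boundary circle $u$ and is not homotopic into $u$ relative to its endpoints. We say that a path in $P$ crosses $b$ when it crosses a lift of $b$.

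\begin{lemma}\label{loop}
An essential loop in $P$ crosses $b$ at least $n$ times. A wave crosses $b$ at least $n/2$ times.
\end{lemma}

\begin{proof}
Take a hyperbolic metric on $S$ in which $b$ is geodesic. The \emph{size} of a path is the pair (number of crossings with $b$, length), where an endpoint on $b$ counts $1/2$. Sizes are ordered lexicographically. Let $c$ be a closed geodesic in $P$ of least size. It is embedded, for otherwise we could split it at a double point. Suppose that $c$ meets a translate $c'\ne c$. Since $P$ is planar, they meet in at least two points. The smaller arcs of $c$ and of $c'$ between two such points form an essential loop with corners, of size at most that of $c$. Tightening it contradicts the choice of $c$.

Thus $c$ covers a simple closed geodesic of $S$. This is null-homotopic in $H_1$, because $\pi_1(H_1)$ is torsion-free, so it is a meridian by Dehn's lemma. The first assertion follows from the choice of $n$. For the second, close up a wave at $u$ by an arc of $u$ crossing $b$ at most $n/2$ times.
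\end{proof}

Let $\zeta$ be a vertical arc containing $E\ge2$ points of $a$. These points cut $a$ into $E$ \emph{gaps} and $\zeta$ into $E-1$ \emph{strands}. The components of $S\setminus(a\cup\zeta)$ are the \emph{faces}. For a gap $\alpha$, let $\zeta_\alpha$ be the subarc of $\zeta$ with the same endpoints, and put
\[ k(\alpha)=|\alpha\cap b|,\qquad f_\alpha=\alpha\cup\zeta_\alpha. \]
The loop $f_\alpha$ is simple, and it is essential by minimal position. Call $\alpha$ \emph{thin} if $k(\alpha)\le3$. In that case $d(f_\alpha,\Delta_2)\le2$.

First apply this to a vertical arc of $b$ with $E=4$, which exists because $a$ and $b$ fill $S$. Every $f_\alpha$ then satisfies $i(f_\alpha,a)\le3$. As the distance exceeds $4$, no gap is thin. Hence $n\ge16$. For a long vertical arc we conclude that
\begin{equation}\label{count}
\sum_\alpha\bigl(4-k(\alpha)\bigr)=4E-n\ge E\ge6 .
\end{equation}

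\begin{lemma}\label{faces}
Let $\zeta$ be a long vertical arc.
\begin{enumerate}
\item Every face is a disc.
\item Every face contains at most $n/2$ of the $n$ arcs of $b\setminus a$.
\item No wave lies in a lift of a face.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{count} there are at least two thin gaps. Suppose that a curve $z$ misses $\zeta$ and meets $a$ at most once. Then $z$ misses $f_\alpha$ for some thin $\alpha$, and Lemma \ref{small} gives $d(\Delta_1,\Delta_2)\le1+1+2$. So there is no such curve. This proves (1). It also shows that no face lies on both sides of a gap. Consecutive arcs of $b\setminus a$ therefore lie in different faces, which proves (2).

Suppose that (3) fails for a face $F$. As $F$ is a disc, we may assume that the wave projects to an embedded arc $\omega$ crossing each arc of $b\cap F$ at most once. By Lemma \ref{loop}, $F$ contains exactly every second arc of $b\setminus a$, and $\omega$ crosses all of these. So at every point of $a\cap b$, the face $F$ lies on exactly one side of $a$.

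Assume first that $k(\alpha)\le1$ for some gap $\alpha$. The points of $\omega\cap b$ cut $b$ into $n/2$ arcs, each meeting $a$ twice. Choose one which misses $\alpha$, and close it up along $\omega$ to a simple loop $z$. This loop meets $a$ twice, and it is essential because $a$ and $b$ form no bigon. It misses $f_\alpha$. Hence $d(\Delta_1,\Delta_2)\le2+1+1$, a contradiction.

Thus $k(\alpha)\ge2$ for all $\alpha$, and every gap has $F$ on exactly one side. Let $p_1,\dots,p_E$ be the points of $\zeta\cap a$ in their order along $\zeta$, and let $\sigma_j$ be the strand from $p_j$ to $p_{j+1}$. There are three sectors at $p_1$. Each of the two adjacent to $\sigma_1$ is separated from the third by a gap. So $F$ lies on both sides of $\sigma_1$ or on neither. Looking at the four sectors at $p_2,p_3,\dots$ in turn, we see that the strands have $F$ alternately on both sides and on neither.

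If $\sigma_j$ has $F$ on both sides, there is a simple loop $z$ which misses $a$ and crosses $\zeta$ just once, in $\sigma_j$. It is essential, since it meets the union of $\sigma_j$ and an arc of $a$ once. As before, $z$ must meet $f_\alpha$ for each thin $\alpha$, so $\sigma_j\subset\zeta_\alpha$. This applies to one of $\sigma_1,\sigma_2$ and to one of $\sigma_{E-2},\sigma_{E-1}$. Hence every thin gap joins $\{p_1,p_2\}$ to $\{p_{E-1},p_E\}$. The gaps form a circle with more than four vertices, so at most three of them are thin. Each contributes at most $2$ to \eqref{count}, and therefore $E=6$.

The endpoints of $\omega$ cut $a$ into two arcs. Their unions with $\omega$ are meridians $a'$ and $a''$ of $H_1$. Both ends of $\omega$ reach $a$ from the same side. Take a thin gap $\alpha$, and push the part $\alpha$ of $f_\alpha$ to the other side. The resulting curve misses $\omega$ and meets $a$ at most $E=6$ times. So it meets $a'$ or $a''$ at most three times, and $d(\Delta_1,\Delta_2)\le2+2$. This contradiction proves (3).
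\end{proof}

\section{Homotopically trivial classes and long arcs}\label{sec:rot}

We now prove Proposition \ref{rot}. By symmetry it is enough to prove the first statement. Let $\zeta$ be a long vertical arc of $y$, let $1\ne g\in G_1$, and suppose that $gy$ has no long horizontal arc. Then the following holds.
\begin{itemize}
\item[$(*)$] In every position of $gy$, each arc of $gy\setminus a$ crosses $b$ fewer than $n/3$ times.
\end{itemize}

Since $g$ is homotopic to the identity in $H_1$, it has a lift $\tilde g\colon P\to P$ commuting with the deck group. This lift moves points a bounded distance, so \emph{it fixes every end of $P$}. Note also that two disjoint essential circles in $P$ which partition the ends in the same way are parallel, since the region between them is compact and planar.

\begin{lemma}\label{cross}
A wave at $u$ meets a lifted strand which has no endpoint on $u$.
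\end{lemma}

\begin{proof}
Otherwise, cut the wave at its crossings with lifted strands, and join each crossing to $u$ along its strand. This expresses the wave, up to homotopy, as a product of paths from $u$ to $u$, each of which can be pushed into a lifted face. By Lemma \ref{faces}(3) they are all homotopic into $u$, a contradiction.
\end{proof}

\begin{lemma}\label{fix}
The class $g$ fixes $a$.
\end{lemma}

\begin{proof}
No lift of $y$ contains a wave, by Lemma \ref{faces}(3). No lift of $gy$ contains one, by $(*)$ and Lemma \ref{loop}. So these lifts do not backtrack in the tree of pieces. Put $a^*=g^{-1}a$ in minimal position with $a$ and $y$. Each lift of $y$ is then a proper line which meets each lift of $a$, and each lift of $a^*$, at most once.

Suppose that $a^*$ is not isotopic to $a$. Let $\tilde a$ be a lift of $a$, and let $\tilde a^*$ be the lift of $a^*$ isotopic to $\tilde g^{-1}\tilde a$. These circles partition the ends in the same way and are not parallel, so they cross. Among the pieces met by $\tilde a^*$, let $Q$ be one farthest from $\tilde a$. Let $u$ be its boundary circle facing $\tilde a$, possibly $\tilde a$ itself. Any arc of $\tilde a^*\cap Q$ is a wave at $u$. By Lemma \ref{cross}, $\tilde a^*$ crosses a lift $\tilde y$ which enters and leaves $Q$ through circles other than $u$. As $\tilde y$ does not backtrack, it misses $\tilde a$. But it crosses $\tilde a^*$ exactly once. So its two ends are separated by $\tilde a^*$ and not by $\tilde a$, a contradiction.
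\end{proof}

We may now assume that $g(a)=a$. Since $\tilde g$ fixes the ends, it preserves every lift of $a$ and every piece. Let $S_a$ be $S$ cut along $a$, with a hyperbolic metric having geodesic boundary. We represent essential arcs in $S_a$, and in the pieces, by geodesics orthogonal to the boundary.

The geodesics representing the strands of $\zeta$ are called \emph{edges}. By Lemma \ref{faces}(1) they cut $S_a$ into discs, which correspond to the faces not lying between parallel strands. The \emph{weight} $w(\eps)$ of a geodesic arc $\eps$ is the number of arcs of $b\setminus a$ that it represents. The arcs of positive weight cross neither each other nor the edges. Their endpoints define a measure $\mu$ on $\partial S_a$ which gives mass $n$ to each boundary circle. Lemma \ref{loop} applies to paths in a piece when crossings with these arcs are counted with weights.

For an edge $\eps$, let $\eps'$ be the geodesic representing $g\eps$, and let $|\eps'|$ be its weighted number of transverse crossings with the arcs of positive weight. By $(*)$ we have $|\eps'|<n/3$. For a lift $\tilde\eps$, let $\tilde\eps'$ represent $\tilde g\tilde\eps$. The arcs $\tilde\eps$ and $\tilde\eps'$ join the same two distinct boundary circles of a piece. Call $\eps$ \emph{moved} if $\tilde\eps'\ne\tilde\eps$. This does not depend on the lift.

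\begin{lemma}\label{intervals}
Let $u$ be a boundary circle of a piece $Q$, and let $\tilde\eps_1,\dots,\tilde\eps_r$ be the lifted edges in $Q$ that end on $u$.
\begin{enumerate}
\item For all $j$ and $l$, the arcs $\tilde\eps_j$ and $\tilde\eps_l'$ are equal or disjoint.
\item If $\eps_j$ is moved, the endpoints of $\tilde\eps_j$ and $\tilde\eps_j'$ bound a closed interval of $u$ which contains no endpoint of $\tilde\eps_l$ or $\tilde\eps_l'$ with $l\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, follow $\tilde\eps_l'$ from $u$ until just before it first meets $\tilde\eps_j$, and return to $u$ alongside $\tilde\eps_j$. This path is a wave, because no hyperbolic triangle has two right angles. It crosses $b$ at most $|\eps_l'|<n/2$ times, contrary to Lemma \ref{loop}.

(2) Let $v$ be the circle at the other end of $\tilde\eps_j$. Disjoint geodesic arcs from $u$ to $v$ cut the part of $P$ between $u$ and $v$ into cyclically ordered sectors. Each sector contains an end of $P$, since the arcs are not parallel.

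Suppose that some $\tilde\eps_l$ with $l\ne j$ also ends on $v$. As $\tilde g$ preserves orientation and fixes the ends, the sector from $\tilde\eps_j$ to $\tilde\eps_l$ contains the same ends as the sector from $\tilde\eps_j'$ to $\tilde\eps_l'$. By (1) the four arcs do not cross. So these two sectors coincide, and $\tilde\eps_j'=\tilde\eps_j$, contrary to assumption.

Hence, for $l\ne j$, the arcs $\tilde\eps_l$ and $\tilde\eps_l'$ end on a common circle other than $u$ and $v$. By (1) they lie in the same one of the two sectors cut out by $\tilde\eps_j\cup\tilde\eps_j'$. If $\tilde\eps_l$ and $\tilde\eps_m$ lay in different sectors, the triples $(\tilde\eps_j,\tilde\eps_l,\tilde\eps_m)$ and $(\tilde\eps_j',\tilde\eps_l',\tilde\eps_m')$ would have opposite cyclic orders on $u$. This is impossible, as $\tilde g$ preserves orientation. So one sector contains none of the other arcs, and it meets $u$ in the required interval.
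\end{proof}

Thus the two ends of a moved edge $\eps$ determine closed intervals $I_\eps,J_\eps\subset\partial S_a$. By Lemma \ref{intervals}(2), the intervals belonging to all the ends of moved edges are pairwise disjoint, and they miss the unmoved edges. The loop
\[ \ell_\eps=\eps\cup I_\eps\cup\eps'\cup J_\eps \]
lifts to an embedded circle in $P$, which is essential because $\tilde\eps\ne\tilde\eps'$. We can push the side $\eps$ off itself so that it crosses the arc $\eps$ at most once, and similarly for the side $\eps'$. The sum $\mu(I_\eps)+\mu(J_\eps)$ counts each of $w(\eps)$ and $w(\eps')$ twice. So Lemma \ref{loop} gives
\begin{equation}\label{budget}
n\le|\eps'|+\mu(I_\eps)+\mu(J_\eps)-w(\eps).
\end{equation}

\begin{lemma}\label{light}
If some edge is moved, then there is an unmoved edge, and every unmoved edge $\eps_0$ has $w(\eps_0)<n/6$.
\end{lemma}

\begin{proof}
By \eqref{budget}, each moved edge has $\mu(I_\eps)+\mu(J_\eps)>2n/3$. The total mass is $2n$, so at most two edges are moved. There are at least three edges, because they cut $S_a$ into discs and $\chi(S_a)\le-2$.

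Cut $S_a$ along the unmoved edges, and let $Y$ be a component containing a moved edge $\eps_1$. The arc $\eps_1'$ misses the unmoved edges, so $Y$ contains $\ell_{\eps_1}$ and is not a disc. Now $Y$ consists of discs glued along at most two edges. So either $Y$ is an annulus, or it is a single disc $F$ glued to itself along two moved edges $\eps_1,\eps_2$.

In the first case a non-zero power of the core of $Y$ is null-homotopic in $H_1$, so the core is a meridian. It can be drawn so as to miss $\eps_0$ and to cross each arc of positive weight at most once. Hence $n\le n-w(\eps_0)$, that is, $w(\eps_0)=0$.

In the second case write $w_j=w(\eps_j)$, and let $\varphi$ be the total weight of the arcs in $F$ other than edges. Lemma \ref{faces}(2) gives $\varphi\le n/2$, and clearly $\varphi+w_0+w_1+w_2\le n$. The four intervals have total mass at most $2(\varphi+w_1+w_2)$. Adding \eqref{budget} for $\eps_1$ and $\eps_2$, we obtain
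\[ 2n<\tfrac23n+2\varphi+w_1+w_2\le\tfrac23n+\tfrac12n+n-w_0 . \]
Thus $w_0<n/6$.
\end{proof}

\begin{lemma}\label{nomove}
No edge is moved.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{light}, $\zeta$ has two adjacent strands $\sigma_0,\sigma_1$ representing an unmoved edge $\eps_0$ and a moved edge, respectively. Let $x$ be their common endpoint. Call the side of $a$ from which $\sigma_0$ reaches $x$ the positive side.

We first choose a position of $gy$. In the universal cover of $S$, consider triangles with sides on lifts of $a$, $b$ and $gy$. Call one \emph{bad} if its interior misses the lifts of $a$ and it lies on the positive side of its $a$-side. An innermost bad triangle projects to a complementary region of $a\cup b\cup gy$, and pushing $a$ across this region preserves minimal position. Each such push moves a lift $A$ of $a$, in the positive direction, past a point where lifts of $b$ and $gy$ which both meet $A$ cross each other. There are finitely many such points modulo the stabiliser of $A$, so the process stops. After an ambient isotopy restoring $a$ and preserving $b$, we have a position of $gy$ without bad triangles.

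Lift $\sigma_0\cup\sigma_1$ to $P$, keeping the notation. Let $\sigma_0',\sigma_1'$ be the arcs of the lift of $gy$ which correspond to them under $\tilde g$. They meet at a point $x'$ of the circle $u$ containing $x$. Since $\eps_0$ is unmoved, we can lift $\sigma_0$ and $\sigma_0'$ further to the universal cover so that they join the same two lifts of $a$. A lift of $b$ which meets the segment from $x$ to $x'$ misses $\sigma_0$. It also misses $\sigma_0'$, as there is no bad triangle. So it runs parallel to $\sigma_0$. Projecting the segment to $P$, we obtain a path in $u$ from $x$ to $x'$ which crosses $b$ at most $w(\eps_0)<n/6$ times.

The other endpoints of $\sigma_1$ and $\sigma_1'$ lie on a common circle, in which we join them by an arc crossing $b$ at most $n/2$ times. Together with $\sigma_1$ and $\sigma_1'$, these two paths form a loop in $P$. It is essential because the edge of $\sigma_1$ is moved. As $\sigma_1$ misses $b$, Lemma \ref{loop} shows that $\sigma_1'$ crosses $b$ more than $n-n/2-n/6=n/3$ times. This contradicts $(*)$.
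\end{proof}

\begin{proof}[Proof of Proposition \ref{rot}]
By Lemma \ref{nomove}, $g$ fixes every edge together with its ends. The edges cut $S_a$ into discs, so $g=T_a^t$ for some $t\ne0$. Let $E=|\zeta\cap a|$. In the universal cover of $S$, some lift of $gy$ crosses consecutive lifts $A_1,\dots,A_E$ of $a$ which are also joined by a path
\[ \sigma_1s_2\sigma_2s_3\cdots s_{E-1}\sigma_{E-1}. \]
Here $\sigma_j$ is a lifted strand from $A_j$ to $A_{j+1}$, and $s_j\subset A_j$ covers $a$ exactly $|t|$ times. All the twists have the same sign, so $s_j$ and $s_{j+1}$ lie on opposite sides of $\sigma_j$.

Let $3\le j\le E-2$, and let $B$ be one of the $|t|n$ lifts of $b$ crossing $s_j$. It misses every lifted strand. If it meets $A_{j+1}$, it does so on the same side of $\sigma_j$ as $s_j$, and so it misses $s_{j+1}$. Suppose that $B$ reached $A_{j+2}$. Then $B$, $A_{j+1}$, $\sigma_{j+1}$ and $A_{j+2}$ would bound a rectangle whose side on $A_{j+1}$ properly contains $s_{j+1}$. This rectangle would contain another translate of $\sigma_{j+1}$ under the stabiliser of $A_{j+1}$. That translate would end on $A_{j+2}$, which is impossible, since no non-trivial deck transformation preserves both $A_{j+1}$ and $A_{j+2}$. In the same way $B$ misses $s_{j-1}$ and $A_{j-2}$.

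Thus $B$ crosses the path exactly once and separates $A_1$ from $A_E$. There are at least $(E-4)n$ such lifts, and the lift of $gy$ crosses them all within $E-1$ arcs of $gy\setminus a$. One of these arcs therefore crosses $b$ at least
\begin{equation}\label{twist}
\frac{E-4}{E-1}\,n
\end{equation}
times. Since $E\ge6$, this is at least $2n/5$, contrary to $(*)$. Proposition \ref{rot} and Theorem \ref{main} are proved.
\end{proof}

\section{Bridge decompositions}

Let $(B_1,t_1)\cup(B_2,t_2)$ be a $p$-bridge decomposition of a link in $S^3$. Put $H_j=B_j\setminus t_j$, and let $S$ be the bridge sphere with its $2p$ punctures. Curves are now required to be non-peripheral. Let $G_j<\mcg(S)$ be the group of orientation-preserving classes of $(B_j,t_j)$ which induce inner automorphisms of $\pi_1(H_j)$. They fix every puncture, because the positively oriented loops around distinct punctures are distinct in the first homology of $H_j$. The case $p=2$ is known (see the introduction of \cite{OS}).

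\begin{theorem}\label{bridge}
Suppose that $p\ge4$ and $d(\Delta_1,\Delta_2)\ge6$, or that $p=3$ and $d(\Delta_1,\Delta_2)\ge8$. Then $G_1*G_2\to\aut(\cc(S))$ is injective.
\end{theorem}

We keep the notation of the previous sections, with one change: an arc is now \emph{long} if it contains at least $n/2$ points of $a$ (respectively, of $b$). Punctures are treated as cusps when we use hyperbolic metrics, and as boundary circles when we speak of the ends of $P$. These circles lift to lines in $P$. Lemma \ref{loop} and the remarks on ends at the start of Section \ref{sec:rot} then hold unchanged.

Put $\kappa=2$ if $p\ge4$ and $\kappa=3$ if $p=3$, so that the distance exceeds $2\kappa+1$.

\begin{lemma}
Curves meeting at most four times are at distance at most $\kappa$. Moreover, $n\ge18$.
\end{lemma}

\begin{proof}
Intersection numbers on $S$ are even. Let $i(c,m)=r$, and choose three punctures on one side of $c$. Each of the $r/2$ arcs of $m$ on that side separates at most two of the three pairs of punctures. So some pair is separated by at most $r/3$ arcs, and is enclosed by a curve which misses $c$ and meets $m$ at most $2\lfloor r/3\rfloor$ times. The reductions $4\to2\to0$ prove the first claim for $p=3$. If $p\ge4$, two curves meeting at most four times have at most six complementary regions. One of these contains two punctures, so the curves do not fill. Finally, if $n\le16$, the reductions $16\to10\to6\to4$ give $d(a,b)\le\kappa+3\le2\kappa+1$.
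\end{proof}

An embedded arc $\eta$ is \emph{taut} for a curve $c$ if, in the universal cover, each lift of $\eta$ meets each lift of $c$ at most once. A \emph{double gap} is a subarc of $c$ which meets $\eta$ in its endpoints and in exactly one other point.

\begin{lemma}\label{double}
If $\eta$ is taut for $c$ and $\beta$ is a double gap, then every neighbourhood of $\eta\cup\beta$ contains a curve which runs along each half of $\beta$ at most once.
\end{lemma}

\begin{proof}
Collapse $\eta$ to a point. The halves of $\beta$ become simple loops $\lambda_1,\lambda_2$, which are non-trivial by tautness. If one is non-peripheral, we are done. If they bound discs containing different punctures, take the boundary of a regular neighbourhood of the union of these discs. Otherwise they surround the same puncture, and $\lambda_2=\lambda_1^{\pm1}$ in $\pi_1(S)$. The sign $-1$ contradicts tautness. For the sign $+1$, a lift of $\eta$ meets three translates of a lift of $c$ under a parabolic subgroup. None of these disjoint lines separates the other two, so one is met twice. This again contradicts tautness.
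\end{proof}

\begin{lemma}\label{faces2}
If $\zeta$ is a long vertical arc, then every face is a disc with at most one puncture, and no wave lies in a lift of a face.
\end{lemma}

\begin{proof}
There are $E\ge n/2$ double gaps $\alpha\subset a$ for $\zeta$. The numbers $k(\alpha)=|\alpha\cap b|$ are even, since $\zeta$ lies on one side of $b$, and their sum is $2n$. Hence
\begin{equation}\label{count2}
\sum_\alpha\bigl(6-k(\alpha)\bigr)\ge n\ge18.
\end{equation}
In particular some $\alpha$ has $k(\alpha)\le4$. For each such $\alpha$, Lemma \ref{double} gives a curve $f$ near $\zeta\cup\alpha$ with $d(f,b)\le\kappa$. A curve contained in a face would miss $a$ and $f$, giving $d(a,b)\le\kappa+2$. This proves the first assertion.

Suppose that a wave lies in a lift of a face $F$. By Lemma \ref{loop}, at least $n/2$ lifted arcs of $b\cap F$ separate its endpoints. We claim that $F$ contains an arc $\eta$, taut for $b$, which crosses $b$ at least $n/2$ times. If $F$ has no puncture, tighten the wave and project it. If $F$ has a puncture, each of the separating arcs separates one of the two endpoints from the lifted puncture. So one endpoint is separated from the puncture by at least $n/4$ arcs. Let $\eta$ run from that point to the puncture, around it, and back.

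By averaging, some double gap $\beta\subset b$ for $\eta$ meets $a$ at most four times. Each $|\alpha\cap\beta|$ is even, because closing up $\alpha$ along $\zeta$ and $\beta$ along $\eta$ gives loops in a sphere which cross only at $\alpha\cap\beta$. These numbers add up to at most $8$. So at most four double gaps $\alpha$ meet $\beta$, and each of them contributes at most $4$ to \eqref{count2}. Hence some $\alpha$ with $k(\alpha)\le4$ misses $\beta$. Lemma \ref{double} gives disjoint curves near $\eta\cup\beta$ and $\zeta\cup\alpha$, which meet $a$ and $b$, respectively, at most four times. Thus $d(a,b)\le2\kappa+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bridge}]
It suffices to prove Proposition \ref{rot} with the new meaning of long. We argue as in Section \ref{sec:rot}, with $n/2$ in place of $n/3$ in $(*)$. The proofs of Lemmas \ref{cross}, \ref{fix} and \ref{intervals}, and of \eqref{budget}, need only this weaker bound and the absence of waves in faces. By Lemma \ref{faces2} they remain valid.

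The surface $S_a$ consists of two punctured discs, each with boundary of mass $n$. By \eqref{budget}, a moved edge has $\mu(I_\eps)+\mu(J_\eps)>n/2$. So each disc contains at most one moved edge. Suppose that a disc $Z$ contains one, say $\eps$. Cut $Z$ along the unmoved edges, and let $Y$ be the component containing $\eps$. It consists of two faces, and it contains the essential loop $\ell_\eps$, which is null-homotopic in $H_1$. Hence both faces are punctured, and by the loop theorem the curve $m$ parallel to $\partial Y$ is a meridian. As $g$ fixes the punctures and the unmoved edges, its restriction to $Z$ is isotopic to $T_m^s$ for some $s$. Since $\eps$ is moved, $s\ne0$ and $m$ is not parallel to $a$.

Let $\tilde\eps$ join the circles $u$ and $v$. As $\eps$ separates the two punctures of $Y$, the arc $\tilde\eps$ enters a lift of the twice-punctured disc bounded by $m$ through one boundary circle $m_0$, and leaves through another, $m_1$. This lift has infinitely many boundary circles; let $m_2$ be a third. With boundary orientations, the lift of $\ell_\eps$ is homologous to $\pm s(m_1-m_0)$ modulo multiples of $u$ and $v$. Choose an end of $P$ between $m_0$ and $u$, one between $m_1$ and $v$, and one beyond $m_2$. The lift of $\ell_\eps$ has three different winding numbers about these ends. This is impossible for an embedded circle in a planar surface.

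So no edge is moved, and $g$ is a non-trivial power of $T_a$. Since $E\ge9$, the bound \eqref{twist} is at least $5n/8$. This contradicts $(*)$.
\end{proof}

\section{Splittings of distance two}

We finish by showing that strong irreducibility is not enough. We use splittings obtained by tubing the double of a one-sided Heegaard surface. The automorphisms given by dragging the tube are described in \cite{JR,Jo2}, and Johnson \cite{Jo2} observed that such splittings can have distance exactly $2$. We include a proof of the latter fact. The point that we add is that some of these automorphisms lie in $G_1$.

\begin{theorem}\label{example}
For every $q\ge3$ there is a Heegaard splitting of genus $q$ and distance $2$ for which $G_1*G_2\to\mcg(S)$ is not injective.
\end{theorem}

\begin{proof}
Let $O$ be the sphere with $q$ cross-caps, and let $U$ be the orientable twisted $I$-bundle over $O$. Then $\Sigma=\partial U$ has genus $q-1$ and double covers $O$, with deck involution $\tau$. Let $V$ be a handlebody with boundary $\Sigma$, to be chosen below, and put $M=U\cup V$. Let $X\subset U$ be the union of the fibres over a disc $D\subset O$. Then $H_1=V\cup X$ and $H_2=\overline{U\setminus X}$ form a Heegaard splitting of genus $q$. Let $a$ be the boundary of the co-core of the $1$-handle $X$. It meets the boundary of a vertical disc of $H_2$ twice, so the distance is at most $2$.

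\emph{The relation.} Let $K$ be the kernel of $\pi_1(\Sigma)\to\pi_1(V)$, with base point over the centre of $D$. Two non-trivial normal subgroups of $\pi_1(\Sigma)$ intersect non-trivially, so there is a loop $\gamma\ne1$ in $K\cap\tau_*K$. Drag $D$ around the projection of $\gamma$ to $O$, lift this isotopy to $U$, and extend it over $V$. The final homeomorphism preserves $H_1$ and $H_2$. Let $g$ be its restriction to $S$.

On $H_1$, the homeomorphism slides the feet of $X$ along $\gamma$ and $\tau\gamma$. Both loops are null-homotopic in $V$, so it acts trivially on $\pi_1(H_1)=\pi_1(V)*\Z$. Thus $g\in G_1$. If we cut $S$ along $a$ and cap off with a disc and a once-marked disc, then $g$ induces the point-push along $\gamma$. By the Birman exact sequence, $g\ne1$. For any $b\in\Delta_2$ we have $gb\in\Delta_2$. Hence $g\,T_b\,g^{-1}\,T_{gb}^{-1}$ is a non-trivial reduced word of $G_1*G_2$ which is trivial in $\mcg(S)$.

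\emph{The choice of $V$.} The preimages of the cores of the $q$ cross-caps cut $\Sigma$ into two planar surfaces. So they bound discs in a handlebody $V_0$, and these discs cut $V_0$ into balls. The curves project to zero in $H_1(O;\Z/2)$. The closure of the set of meridians of $V_0$ is nowhere dense in $\pl(\Sigma)$ \cite{Ma}. Pairs of fixed points of pseudo-Anosov maps are dense in $\pl(\Sigma)\times\pl(\Sigma)$. So there is a pseudo-Anosov map $\phi$ whose repelling point lies outside this closure and whose attracting point $\lambda$ satisfies $\tau\lambda\ne\lambda$. Passing to a power, we assume that $\phi$ acts trivially on $H_1(\Sigma;\Z/2)$. Let $V$ be the handlebody whose meridians are the images under $\phi^r$ of those of $V_0$. Then $H_1(M;\Z/2)\cong(\Z/2)^q$, so our splitting has minimal genus.

The double cover $\hat M=V\cup_\tau V$ of $M$ has $\Sigma$ as a Heegaard surface. Its distance tends to infinity with $r$, by the argument of \cite[Theorem 2.7]{He}. Indeed, paths of bounded length would subconverge to a finite chain of laminations from $\lambda$ to $\tau\lambda$ in which consecutive terms have zero intersection number. This is impossible, as $\lambda$ is filling and uniquely ergodic.

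Take $r$ so that this distance exceeds $4q$. Then $\hat M$ is irreducible by Haken's lemma. By Hartshorn's theorem \cite{Ha}, a closed orientable incompressible surface of genus $h$ bounds the distance by $2h$. So $\hat M$ contains no such surface of genus at most $2q$. It follows that $M$ is irreducible and contains no closed orientable incompressible surface of genus less than $q$. Our splitting of $M$, having minimal genus, is therefore irreducible. By Casson and Gordon \cite{CG}, an irreducible splitting of genus $q$ and distance $1$ yields a closed orientable incompressible surface of genus less than $q$. Hence the distance is exactly $2$.
\end{proof}

\end{document}
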